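\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prb}[thm]{Problem}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfg}{\mathbf{g}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\aut}{\operatorname{Aut}}

\title{Factor of iid colorings of trees by augmenting paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, computer-free proof of Thornton's theorem that the $4$-regular tree has factor of iid $4$-colorings in which the last color is arbitrarily rare. The same proof gives such $(k+1)$-colorings of the $(2k-2)$-regular tree for every $k\geq 2$, including Thornton's $5$-colorings of $T_6$.
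\end{abstract}

\maketitle

\section{Introduction}

In this note we reprove a theorem of Thornton \cite{Th}, which implies that the Bernoulli shift of $F_2$ can be measurably $3$-colored off a set of arbitrarily small measure. (The survey \cite{KM} gives background on measurable chromatic numbers.) It costs nothing extra to treat all degrees at once.

\begin{thm}\label{thm:main}
Let $2\leq d\leq 2k-2$ and $\epsilon>0$. Then $T_d$ has an $\aut(T_d)$-fiid proper coloring $\bfg$ with colors $0,\dots,k$ such that every vertex $v$ satisfies
\[\Prob\bigl(\bfg(v)=k\bigr)<\epsilon.\]
\end{thm}

The cases $(d,k)=(4,3)$ and $(6,4)$ are Theorems 1.1 and 1.2 of \cite{Th}. There they are proved by running a greedy algorithm in the style of Achlioptas and Moore \cite{AM}, approximating it by a system of differential equations, and integrating the system by machine. We use only a pigeonhole count, mass transport, and the Borel--Cantelli lemma. The argument also gives the following.

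\begin{thm}\label{thm:exact}
For $d\geq 2$, the tree $T_d$ has an $\aut(T_d)$-fiid proper coloring with $\lfloor d/2\rfloor+2$ colors.
\end{thm}

\subsection{Sources}
Our tools have a long history. Moving an uncolored vertex along a path is a standard device in proofs of Brooks' theorem, for instance in the distributed version of Panconesi and Srinivasan \cite{PS} (see also \cite[Section 2.3]{GHKM}). Removing short augmenting paths in rounds, and passing to a limit by Borel--Cantelli, comes from the work of Elek and Lippner \cite{EL} and of Lyons and Nazarov \cite{LN} on matchings. Greb\'ik and Pikhurko \cite{GP} used this scheme for edge colorings. The bound in Theorem \ref{thm:exact} is the one Kostochka \cite{Ko} proved for finite graphs of maximum degree $d$ and large girth, and we claim no priority for the finite combinatorics behind it. The contribution of this note is to see that these tools suffice for Theorem \ref{thm:main}. Its proof uses no result from the papers above.

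\subsection{Notation and conventions}
Fix $d\geq 2$. We write $T_d$ for the $d$-regular tree and $B_r(v)$ for the closed ball of radius $r$ around $v$. Paths do not repeat vertices, and the length of a path is its number of edges, possibly $0$. Note that a path in a tree has no chords.

A \textbf{partial $q$-coloring} assigns colors from $\{0,\dots,q-1\}$ to some of the vertices so that no two neighbors get the same color. The other vertices are \textbf{holes}. A \textbf{$q$-coloring} is a partial $q$-coloring without holes. When we compare two partial colorings at a vertex, being a hole counts as a value.

Random objects are printed in bold. Such an object is a \textbf{factor of iid}, or \textbf{fiid}, if it is a measurable $\aut(T_d)$-equivariant function of independent uniform $[0,1]$ labels on the vertices. We ignore invariant null sets. One uniform label encodes countably many independent ones, so a construction may draw fresh labels at each of countably many stages. For an fiid partial coloring $\bff$, set
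\[h(\bff)=\Prob(v\text{ is a hole of }\bff).\]
This does not depend on the vertex $v$.

Suppose $\bfm(x,y)$ is a bounded fiid real function on pairs of vertices which vanishes beyond some fixed distance. We call it the mass sent from $x$ to $y$. Any two vertices are exchanged by an automorphism, so $\E\,\bfm(v,y)=\E\,\bfm(y,v)$. Summing over $y$ gives the \textbf{mass transport principle}: the expected mass that $v$ sends equals the expected mass that $v$ receives.

\subsection{A note on pmp graphs}
Evaluating an fiid coloring of $T_{2n}$ at the root gives a measurable coloring of the Bernoulli shift of $F_n$. So Theorem \ref{thm:main} bounds the approximate chromatic number of this shift by $n+1$, and its measurable chromatic number by $n+2$. In fact our proofs work in every acyclic probability measure preserving (pmp) graph of bounded degree; see Remark \ref{rem:pmp}.

\section{Approximate colorings}

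In this section we find fiid partial $k$-colorings of $T_d$ with few holes whenever $d\leq 2k-2$. The holes are filled in Section \ref{sec:fill}.

\subsection{Overview}
Consider a partial $3$-coloring of $T_4$, and a hole which cannot be colored. Its four neighbors carry all three colors, so at least two colors appear on only one neighbor each. The hole can take such a color and leave that neighbor uncolored instead. Since there are always two such moves, one of them does not lead backward. So the hole can travel as far as we like, unless it arrives somewhere it can be colored.

If two holes can travel to the same vertex, we move both there, and two holes become one. So once no short improvement is left, each hole has a long path to itself. This forces holes to be rare.

\subsection{Definitions and two lemmas}
Fix a number of colors $q$.

\begin{dfn}
A finite path $P$ is \textbf{augmenting} for a partial $q$-coloring $f$ if some partial $q$-coloring agrees with $f$ off $P$ and has fewer holes on $P$ than $f$ does. We call $f$ \textbf{$n$-stable} if it has no augmenting path of length at most $2n$.
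\end{dfn}

Stability can be achieved at a cost proportional to the density of holes.

\begin{lem}\label{lem:stable}
For every fiid partial $q$-coloring $\bff$ and every $n\geq 0$, there is an $n$-stable fiid partial $q$-coloring $\bfg$ with
\[h(\bfg)\leq h(\bff)\qquad\text{and}\qquad \Prob\bigl(\bfg(v)\neq\bff(v)\bigr)\leq (2n+1)\,h(\bff).\]
\end{lem}

\begin{proof}
Let $\bff_0=\bff$. In round $t$, draw fresh labels and call a vertex $x$ \emph{active} if it has the smallest label in $B_{4n+1}(x)$. If $x$ is active and is an endpoint of an augmenting path for $\bff_t$ of length at most $2n$, then $x$ chooses one such path and recolors it so that it has fewer holes. To make the choice equivariantly, order $B_{2n}(x)$ by the labels and take the lexicographically first option. Active vertices are at distance at least $4n+2$ from each other, so the chosen paths are disjoint and no edge joins two of them. Hence the result $\bff_{t+1}$ is an fiid partial $q$-coloring.

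Let $a_t$ be the probability that $v$ chooses a path in round $t$. A chosen path has at most $2n+1$ vertices, and its number of holes drops by at least one. So mass transport gives
\[\Prob\bigl(\bff_{t+1}(v)\neq\bff_t(v)\bigr)\leq(2n+1)\,a_t\qquad\text{and}\qquad a_t\leq h(\bff_t)-h(\bff_{t+1}).\]
(For the first, $x$ sends mass $1$ to each vertex of its path. For the second, it sends $1$ to each vertex of its path that stops being a hole and $-1$ to each that becomes one.) Summing over $t$,
\[\sum_{t\geq 0}\Prob\bigl(\bff_{t+1}(v)\neq\bff_t(v)\bigr)\leq(2n+1)\,h(\bff).\]
By Borel--Cantelli, each vertex almost surely changes only finitely often. The limit $\bfg$ is an fiid partial $q$-coloring satisfying both of the required inequalities.

Almost surely every vertex $v$ is active in infinitely many rounds, and $\bff_t$ agrees with $\bfg$ on $B_{2n+1}(v)$ for all large $t$. An augmenting path for $\bfg$ of length at most $2n$ with endpoint $v$ would then be augmenting for all these $\bff_t$, so $v$ would make changes in $B_{2n}(v)$ infinitely often. This is impossible, so $\bfg$ is $n$-stable.
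\end{proof}

Next we describe how holes travel. No randomness is involved here.

\begin{dfn}
A \textbf{slide} for a partial $q$-coloring $f$ is a path $x_0,\dots,x_m$ whose only hole is $x_0$, such that for each $i<m$, no neighbor of $x_i$ off the path has color $f(x_{i+1})$. To \textbf{push} along the slide is to give $x_i$ the color $f(x_{i+1})$ for each $i<m$, and to make $x_m$ a hole.
\end{dfn}

Since paths have no chords, an initial segment of a slide is a slide. Pushing produces a partial $q$-coloring: consecutive colors on the path are still distinct, and the definition rules out conflicts with vertices off the path.

\begin{lem}\label{lem:slides}
Let $d\leq 2q-2$, set $b=2q-d-1\geq 1$, and let $f$ be an $n$-stable partial $q$-coloring of $T_d$.
\begin{enumerate}
\item Every slide of length $m<n$ extends to at least $b$ slides of length $m+1$.
\item Slides of length at most $n$ which start at different holes are disjoint.
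\end{enumerate}
\end{lem}

\begin{proof}
(1) Push along the slide $x_0,\dots,x_m$ to get $f'$. In $f'$, all $q$ colors appear on the neighbors of $x_m$, since otherwise we could color $x_m$ and the slide would be augmenting for $f$. If $s$ of the colors appear there exactly once, then $s+2(q-s)\leq d$, so $s\geq b+1$. At most one neighbor of $x_m$ is on the slide. Thus at least $b$ neighbors $y$ are off the slide and have an $f'$-color that no other neighbor of $x_m$ has. Since $f'=f$ off the slide, each of these makes $x_0,\dots,x_m,y$ a slide for $f$.

(2) Suppose two such slides meet. Let $w$ be the first vertex of the first slide that lies on the second, and cut both slides off at $w$. They now meet only at $w$, so their union $P$ is a path of length at most $2n$ whose endpoints are two different holes. Push along both slides at once. Both pushes make $w$ a hole. Because $P$ has no chords, every edge not containing $w$ is affected by at most one of the pushes. So the result is a partial $q$-coloring. It agrees with $f$ off $P$, and $w$ is its only hole on $P$. Thus $P$ is augmenting, a contradiction.
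\end{proof}

\subsection{The approximate coloring}

\begin{prop}\label{prop:count}
Let $d\leq 2q-2$ and $b=2q-d-1$. Every $n$-stable fiid partial $q$-coloring $\bff$ of $T_d$ satisfies
\[h(\bff)\leq\frac{1}{1+b+\dots+b^n}.\]
\end{prop}

\begin{proof}
Let each hole send mass $1$ to the last vertex of each slide of length at most $n$ that starts at it. A hole is itself a slide of length $0$, so by Lemma \ref{lem:slides}(1) it sends at least $1+b+\dots+b^n$. A path in a tree is determined by its endpoints, so by Lemma \ref{lem:slides}(2) no vertex receives more than $1$. Now apply mass transport.
\end{proof}

\begin{thm}\label{thm:approx}
If $d\leq 2k-2$ and $\delta>0$, then $T_d$ has an fiid partial $k$-coloring $\bff$ with $h(\bff)\leq\delta$.
\end{thm}

\begin{proof}
Apply Lemma \ref{lem:stable} to the empty coloring, with $q=k$ and $n\geq 1/\delta$. By Proposition \ref{prop:count}, the resulting $\bff$ has $h(\bff)\leq 1/(n+1)$.
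\end{proof}

\section{Filling the holes}\label{sec:fill}

With one more color the slides branch, and the bound in Proposition \ref{prop:count} becomes exponentially small. This lets us apply Lemma \ref{lem:stable} for every $n$ in turn.

\begin{prop}\label{prop:fill}
Let $d\leq 2q-3$, and let $\bff$ be an fiid partial $q$-coloring of $T_d$ with $h(\bff)\leq\delta$. Then there is an fiid $q$-coloring $\bfg$ with
\[\Prob\bigl(\bfg(v)\neq\bff(v)\bigr)\leq C(\delta):=\sum_{n\geq0}(2n+3)\min(\delta,2^{-n}).\]
\end{prop}

\begin{proof}
Let $\bfg_0=\bff$, and let $\bfg_{n+1}$ be the $(n+1)$-stable partial $q$-coloring that Lemma \ref{lem:stable} produces from $\bfg_n$. Then $h(\bfg_n)\leq\delta$ for all $n$. Also $h(\bfg_n)\leq 2^{-n}$: this is trivial for $n=0$, and otherwise follows from Proposition \ref{prop:count}, as $b\geq 2$. Therefore
\[\sum_{n\geq 0}\Prob\bigl(\bfg_{n+1}(v)\neq\bfg_n(v)\bigr)\leq\sum_{n\geq 0}(2n+3)\,h(\bfg_n)\leq C(\delta)<\infty.\]
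By Borel--Cantelli, the $\bfg_n$ are almost surely eventually constant at each vertex. Their limit $\bfg$ is an fiid partial $q$-coloring which differs from $\bff$ at $v$ with probability at most $C(\delta)$. It has no holes, since $h(\bfg)=\lim_n h(\bfg_n)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By dominated convergence, $C(\delta)\to 0$ as $\delta\to 0$. Choose $\delta>0$ with $C(\delta)<\epsilon$, and take $\bff$ from Theorem \ref{thm:approx}. Regard $\bff$ as a partial $(k+1)$-coloring that never uses the color $k$. Since $d\leq 2(k+1)-3$, Proposition \ref{prop:fill} gives an fiid $(k+1)$-coloring $\bfg$ with
\[\Prob\bigl(\bfg(v)=k\bigr)\leq\Prob\bigl(\bfg(v)\neq\bff(v)\bigr)<\epsilon.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Apply Proposition \ref{prop:fill} to the empty coloring, with $\delta=1$ and $q=\lfloor d/2\rfloor+2$.
\end{proof}

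\begin{rem}\label{rem:pmp}
Both theorems hold for measurable colorings of any acyclic pmp graph with degrees at most $d$. Lemma \ref{lem:slides} uses only acyclicity and the degree bound, and mass transport follows from measure preservation. The labels were used only in Lemma \ref{lem:stable}, to select active vertices and to break ties. To replace them, recall that a Borel graph of bounded degree has a Borel proper coloring with finitely many colors \cite[Proposition 4.6]{KST}. Apply this to the graph joining distinct points at distance at most $4n+1$, activate the color classes in cyclic order, and break ties with a Borel linear order.

In particular, every $6$-regular pmp treeing has a measurable $5$-coloring. This answers \cite[Problem 4.2]{Th} for measure preserving treeings.
\end{rem}

\section{An open question}

We do not know whether the rare color can be dropped altogether. The first interesting case is the fiid form of \cite[Problem 4.1]{Th}.

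\begin{prb}
Is there an fiid $3$-coloring of $T_4$?
\end{prb}

When $d=2q-2$, Proposition \ref{prop:count} gives only $h\leq 1/(n+1)$, which is too weak for the Borel--Cantelli step in Proposition \ref{prop:fill}. A positive answer would need an idea that distinguishes $T_4$ from $T_2$, since $T_2$ has no fiid $2$-coloring.

\end{document}
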